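\documentclass[aps,prd,10pt,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Supernova Neutrinos: how fast is a fast flavour instability?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dense neutrino gases in a core-collapse supernova (SN) develop fast flavour instabilities when the angular distribution of lepton number has a zero-crossing. This criterion says nothing about the maximal growth rate $\gamma$, for which only upper limits and approximate estimates are available. We make the criterion quantitative, without assuming any symmetry. We derive an explicit lower bound on $\gamma$ and prove that it is positive for every crossed distribution, including discrete beams and distributions with vanishing lepton current. For smooth distributions with a crossing of depth $\delta$, we show that $\gamma$ lies between constant multiples of $\delta/\ln(1/\delta)$ and $\delta$, and that both scalings occur. Furthermore, we obtain $\gamma$ in closed parametric form at the generic onset of a crossing, with a relative error $O(\delta^{1/2}\ln(1/\delta))$. The widely used geometric-mean estimate exceeds the true rate by an unbounded factor in this limit.
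\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Neutrinos carry away nearly all the energy of a core-collapse supernova (SN), and their flavour controls both the heating behind the stalled shock and the composition of the ejecta. Near the neutrinosphere, forward scattering of neutrinos on each other couples their flavour evolution~\cite{Pantaleone}. This can give rise to ``fast'' flavour conversions, which survive in the limit of vanishing neutrino masses~\cite{Sawyer,Chakraborty,DMS16,Izaguirre}. Their physics is reviewed by Sen~\cite{Sen}, whose account is our starting point, and more recently in Ref.~\cite{FiorilloReview}.

The central result on fast modes, as summarised in Ref.~\cite{Sen}, is that they are unstable if and only if the angular distribution $G_\bv$ of the flavour lepton number changes sign. This is due to Morinaga~\cite{Morinaga}. His proof of sufficiency assumes a continuous distribution, leaves discrete beams open, and sets aside a degenerate case which includes all distributions with zero lepton current. Fiorillo and Raffelt gave another derivation, based on resonant interactions between neutrinos and flavour waves~\cite{FR1}. With neutrino masses, a crossing remains necessary~\cite{Dasgupta}, but further conditions are needed for an instability~\cite{DM,FRinsuff}.

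An instability matters only if it grows quickly enough, and the crossing criterion does not exclude a very small rate~\cite{Dasgupta}. In practice, the maximal growth rate $\gamma$ is often estimated by the two-beam expression
\begin{equation}
\gamma\sim\sqrt{I_+I_-}\,,
\label{eq:empirical}
\end{equation}
where $I_\pm$ are the integrals of the positive and negative parts of $G_\bv$~\cite{Nagakura,MNKY}. For weak instabilities, Fiorillo and Raffelt obtained approximate rates of individual modes, and identified the logarithmic behaviour of the dispersion relation near the light cone~\cite{FR1,FR2,FRunify}. Very recently, Islam {\it et al.}~\cite{Islam} found the sharp \emph{upper} limit on $\gamma$ for prescribed number densities and fluxes. To our knowledge, no \emph{lower} limit valid for a general crossed distribution has been derived, and the dependence of $\gamma$ on the depth of a crossing has not been established with controlled errors.

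In this work, we obtain three such results. Theorem~\ref{th:lower} bounds $\gamma$ from below by an explicit double integral over $G_\bv$, and shows that this bound detects every crossing. In particular, it settles the cases left open in Ref.~\cite{Morinaga}. Theorem~\ref{th:depth} determines $\gamma$ from the depth of a smooth crossing, up to constants and one logarithm. Theorem~\ref{th:onset} gives $\gamma$, including its coefficient, when a generic crossing first appears. All three concern the maximum over all three-dimensional wave vectors and all branches of the dispersion relation.

We set up the linearised equations in Sec.\,\ref{sec:eom}. Arbitrary crossings are treated in Sec.\,\ref{sec:general}, smooth crossings in Sec.\,\ref{sec:depth}, and the onset of the instability in Sec.\,\ref{sec:onset}. Our conclusions are collected in Sec.\,\ref{sec:conc}.

\section{Neutrino propagation: linearised equations of motion}
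\label{sec:eom}

We consider a homogeneous, flavour-diagonal background in the mean-field approximation, and neglect masses and collisions. The relevant angular distribution is
\begin{equation}
G_\bv=\sqrt2G_F\!\int_0^\infty\!\frac{dE\,E^2}{2\pi^2}
\left[f_{\nu_e}-f_{\bar\nu_e}-f_{\nu_x}+f_{\bar\nu_x}\right].
\end{equation}
With three flavours, each pair of flavours gives an independent copy of the linear problem~\cite{Morinaga}, and our results apply to each copy.

We write $dG=G_\bv\,d\bv/4\pi$, and allow $dG$ to be any finite signed measure on the sphere, so that beams and rings are included. Its positive and negative parts $dG_\pm$ have total weights $I_\pm$, and $I=I_++I_-$. The distribution is \emph{crossed} if $I_+I_->0$. With $v=(1,\bv)$ and $\eta={\rm diag}(1,-1,-1,-1)$, the lepton current is $J=\int dG\,v$. Dots between four-vectors denote Minkowski products. Polarisations $a$ are written with a lower index, so that $a\cdot v=a^Tv$, and $|a|$ is their Euclidean norm.

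For a flavour coherence $Q_\bv e^{-i(k_0t-\bk\cdot{\bf r})}$, the linearised equation is $k_0Q=\Omega(\bk)Q$, where~\cite{Izaguirre}
\begin{equation}
[\Omega(\bk)Q]_\bv=\bk\cdot\bv\,Q_\bv-\int dG'\,(v\cdot v')\,Q_{\bv'}\,.
\label{eq:Omega}
\end{equation}
The usual real refractive shifts have been absorbed in $k=(k_0,\bk)$. On $L^2(d|G|)$, the second term has rank at most four and norm at most $2I$. For real $\bk$, the non-real spectrum therefore consists of eigenvalues. They are the solutions of $\Pi a=0$ with $a\neq0$, where
\begin{equation}
\Pi=\eta+\int dG\,\frac{vv^T}{k\cdot v}\,.
\label{eq:Pi}
\end{equation}
The quantity of interest is
\begin{equation}
\gamma=\sup\{\Im k_0:\ k_0\in{\rm spec}\,\Omega(\bk),\ \bk\in\mathbb R^3\}\,.
\end{equation}
Complex conjugation maps $\Omega(\bk)$ to $\Omega(\bk^*)$. It follows that $\gamma\geq0$, and that $\gamma$ is unchanged under $G\to-G$, which sends $\Omega(\bk)$ to $-\Omega(-\bk)$.

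For an unstable mode, the imaginary part of $a^\dagger\Pi a=0$ gives the known balance condition~\cite{Morinaga}
\begin{equation}
\int dG\,\frac{|a\cdot v|^2}{|k\cdot v|^2}=0\,.
\label{eq:balance}
\end{equation}

As in Refs.~\cite{Morinaga,FR1}, it is useful to fix the phase velocity, which we call $1+\zeta$, and solve for the wave number. For a unit vector $\bn$ and $\zeta\notin[-2,0]$, define
\begin{equation}
X(\zeta,\bn)=\int dG\,\frac{vv^T}{\zeta+s}\,,\qquad s=1-\bn\cdot\bv\,.
\label{eq:X}
\end{equation}
If $Xa=\lambda\eta a$ with $\lambda\neq0$, then $Q_\bv=a\cdot v/(\zeta+s)$ is a non-zero eigenfunction of $\Omega(\bk)$ with
\begin{equation}
k_0=-\lambda(1+\zeta)\,,\qquad \bk=-\lambda\bn\,.
\label{eq:map}
\end{equation}
Conversely, every unstable mode with $\bk\neq0$ arises in this way, with real $\lambda$. Since $v$ is null, the four eigenvalues $\lambda_j$ of $\eta X$ add up to zero. The sum of their squares is
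\begin{equation}
\Phi(\zeta,\bn)=\iint dG\,dG'\,\frac{r^2}{(\zeta+s)(\zeta+s')}\,,
\label{eq:Phi}
\end{equation}
where $r=v\cdot v'\in[0,2]$ and $s'=1-\bn\cdot\bv'$. We write $\zeta=\xi+i\eps$ throughout.

\section{Growth rate for an arbitrary crossing}
\label{sec:general}

Morinaga's argument looks for a real phase velocity at which $\Phi$ is negative~\cite{Morinaga}. We use the same invariant, but study its imaginary part at complex phase velocities. The corresponding wave numbers are complex, so we first need to relate them to the growth rate at real $\bk$.

\subsection{A constraint from causality}

In a stable causal medium, all modes obey $\Im k_0\leq|\Im\bk|$~\cite{Heller}. Statements of this kind go back to G{\aa}rding's theory of hyperbolic polynomials~\cite{Garding}. We need a version for the unstable kinetic equation.

\begin{lemma}
\label{lem:causal}
Every eigenvalue $\lambda$ of $\eta X(\zeta,\bn)$ satisfies
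\begin{equation}
\left|\Im[\lambda(1+\zeta)]\right|\leq\gamma+|\Im\lambda|\,.
\label{eq:causal}
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa\in\mathbb C$, let $p(\kappa)$ be the largest imaginary part in the spectrum of $\Omega(\kappa\bn)$. It is the logarithm of the spectral radius of $\exp[-i\Omega(\kappa\bn)]$. By Vesentini's theorem, the logarithm of the spectral radius of a holomorphic family of bounded operators is subharmonic, and in particular upper semicontinuous~\cite{Vesentini,Ransford}.

The first term of Eq.\,\eqref{eq:Omega} is a normal operator, so $p(\kappa)\leq|\Im\kappa|+2I$. Thus $p(\kappa)-|\Im\kappa|$ is subharmonic and bounded above in each half-plane, and its upper limit at every real point is at most $\gamma$. By the Phragm\'en--Lindel\"of principle~\cite{Ransford}, such a function is at most $\gamma$ everywhere. Together with complex conjugation, this gives $|\Im k_0|\leq\gamma+|\Im\kappa|$ on the spectrum of $\Omega(\kappa\bn)$. Now use Eq.\,\eqref{eq:map}. The case $\lambda=0$ is trivial.
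\end{proof}

\subsection{A lower bound which detects every crossing}

\begin{theorem}
\label{th:lower}
For any finite signed measure $dG$, define $\Gamma\geq0$ by
\begin{equation}
\Gamma^2=\sup_{\bn,\ \xi>0,\ \eps>0}\ \frac{\xi\eps}{2}\,\Im\Phi(\xi+i\eps,\bn)\,.
\label{eq:Gamma}
\end{equation}
Then $\gamma\geq\Gamma$. Moreover, the following are equivalent: $dG$ is crossed, $\Gamma>0$, and $\gamma>0$.
\end{theorem}

The supremum is non-negative, as one sees from $\xi\to0$. Any trial value of $(\bn,\xi,\eps)$ gives a valid bound, without solving the dispersion relation. For two opposite beams, where $\gamma=2\sqrt{I_+I_-}$, taking $\bn$ orthogonal to the beams and $\xi=\eps\to\infty$ already gives $\gamma/\sqrt2$.

\begin{proof}
Let $\lambda=\lambda_R+i\lambda_I$ be an eigenvalue of $\eta X$. If $\lambda_R\lambda_I\geq0$, Eq.\,\eqref{eq:causal} reads $\eps|\lambda_R|+\xi|\lambda_I|\leq\gamma$, and hence
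\begin{equation}
\Im\lambda^2=2\lambda_R\lambda_I\leq\frac{\gamma^2}{2\xi\eps}\,.
\end{equation}
This also holds if $\lambda_R\lambda_I<0$. Summing over the four eigenvalues gives $\Gamma\leq\gamma$.

Without a crossing, $\Omega(\bk)$ is self-adjoint for real $\bk$, so $\gamma=0$. It remains to show that $\Gamma=0$ excludes a crossing. Assume, then, that $\Im\Phi\leq0$ for all $\bn$ and all $\xi,\eps>0$.

\emph{Non-zero current.} Take $\zeta=(1+i)\eps$ and a continuous function $F(\bn)\geq0$. The average of $F\Im\Phi$ over $\bn$ equals $-\iint dG\,dG'K_\eps$, where
\begin{equation}
K_\eps=\int\frac{d\bn}{4\pi}\,F(\bn)\,
\frac{r^2\eps\,(2\eps+s+s')}{|\zeta+s|^2\,|\zeta+s'|^2}\,.
\end{equation}
The triangle inequality gives $r\leq2(s+s')$. Where $s'\geq s$, we thus have $r\leq4|\zeta+s'|$ and $2\eps+s+s'\leq2|\zeta+s'|$, so the integrand is at most $16F\eps/|\zeta+s|^2$. The region $s\geq s'$ is symmetric.

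The measure $\eps|\zeta+s|^{-2}d\bn/4\pi$ has weight at most $\pi/8$, and tends to $\pi/8$ times a point mass at $\bn=\bv$ as $\eps\to0$. Hence $K_\eps$ is uniformly bounded and tends pointwise to $(\pi/8)\,r\,[F(\bv)+F(\bv')]$. Dominated convergence gives
\begin{equation}
\lim_{\eps\to0}\int\frac{d\bn}{4\pi}\,F\Im\Phi
=-\frac\pi4\int dG\,(J\cdot v)\,F(\bv)\,.
\end{equation}
It follows that $(J\cdot v)\,dG$ is a non-negative measure. Its total weight is $J^2=J\cdot J$, so $J$ is not spacelike. If $J$ is timelike, $J\cdot v$ has a fixed sign, and so has $dG$. If $J$ is null and non-zero, the measure $(J\cdot v)\,dG$ vanishes, so $dG$ is concentrated on the single direction where $J\cdot v=0$. In neither case is there a crossing.

\emph{Vanishing current.} Let $\varphi$ be the average of $\Phi$ over $\bn$, regarded as a function of $\sigma=\zeta(2+\zeta)$. Combine the denominators in Eq.\,\eqref{eq:Phi} with a Feynman parameter $x$, and use
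\begin{equation*}
\int\frac{d\bn}{4\pi}\,\frac{1}{(1+\zeta-\bn\cdot{\bf p})^2}
=\frac1{(1+\zeta)^2-|{\bf p}|^2}\,.
\end{equation*}
Here ${\bf p}=x\bv+(1-x)\bv'$, so that $|{\bf p}|^2=1-ur$ with $u=2x(1-x)$. For any $J$, this gives
\begin{equation}
\varphi(\sigma)=\iint dG\,dG'\int_0^{1/2}\!\frac{du}{\sqrt{1-2u}}\,
\frac{r^2}{\sigma+ur}\,.
\label{eq:phi}
\end{equation}
Letting $\eps\to0$ in $\Im\Phi/\eps\leq0$ shows that $\varphi$ is non-increasing for real $\sigma>0$.

Suppose that $J=0$ but $dG\neq0$. For $t>0$, define
\begin{equation}
{\cal E}(t)=\iint\frac{dG\,dG'}{t+r}
=\sum_{j=0}^\infty\frac{\left|\int dG\,\bv^{\otimes j}\right|^2}{(1+t)^{j+1}}\,.
\end{equation}
This is strictly positive, because a non-zero measure on the sphere has a non-zero moment. In the identity $r^2/(t+r)=r-t+t^2/(t+r)$, the first two terms integrate to zero when $J=0$. Therefore $t^2{\cal E}=\iint dG\,dG'\,r^2/(t+r)$, and
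\begin{equation}
0<t\,{\cal E}(t)\leq I^2\min(1,4/t^2)\,.
\label{eq:Ebound}
\end{equation}
The substitution $t=\sigma/u$ turns Eq.\,\eqref{eq:phi} into
\begin{equation}
\varphi(\sigma)=\int_{2\sigma}^\infty\frac{t\,{\cal E}(t)\,dt}{\sqrt{1-2\sigma/t}}\,.
\end{equation}
The range $t<4\sigma$ contributes $O(\sigma)$, and dominated convergence applies to the rest. Hence $\varphi(0^+)=\int_0^\infty t\,{\cal E}\,dt>0$.

We now set $y=2\sigma/t$ and obtain the sum rule
\begin{align}
&\int_0^\infty\!d\sigma\,\frac{\varphi(\sigma)-\varphi(0^+)}{\sigma^{3/2}}
=\int_0^\infty\!dt\,\sqrt{2t}\,{\cal E}(t)\nonumber\\
&\times\left[\int_0^1\!\frac{dy}{y^{3/2}}\Big(\frac1{\sqrt{1-y}}-1\Big)
-\int_1^\infty\!\frac{dy}{y^{3/2}}\right]=0\,.
\label{eq:sumrule}
\end{align}
Both integrals in the bracket equal 2, the first having the primitive $2(1-\sqrt{1-y})/\sqrt y$. Equation~\eqref{eq:Ebound} justifies the exchange of integrations. However, $\varphi$ is non-increasing, starts from a positive value and tends to zero at infinity. The left-hand side of Eq.\,\eqref{eq:sumrule} is therefore strictly negative, a contradiction. Thus $\Gamma=0$ and $J=0$ force $dG=0$.
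\end{proof}

\subsection{Guaranteed growth from angular moments}

Most SN simulations provide only a few moments of $G_\bv$, which can sometimes certify a crossing~\cite{DMS18,Abbar}. They also provide a number $N\geq I$, namely $\sqrt2G_F$ times the total density of the species involved. By Theorem~\ref{th:lower}, any such certificate implies a minimum growth rate which is independent of the closure. Indeed, the measures with the given moments and $I\leq N$ form a weak-$*$ compact set. On this set $\Gamma^2$ is positive, and it is lower semicontinuous as a supremum of continuous functions. It therefore has a positive minimum.

The simplest certificate is a lepton flux $|{\bf J}|$ exceeding the net density $|J^0|$. Here we can give the rate explicitly, although we do not optimise the constant.

\begin{corollary}
If $q=(|{\bf J}|^2-|J^0|^2)/N^2>0$, then
\begin{equation}
\gamma\geq\frac{N\,q^{3/2}}{90\,\ln(e/q)}\,.
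\label{eq:moments}
\end{equation}
\end{corollary}

\begin{proof}
By analytic continuation, Eq.\,\eqref{eq:phi} holds at $\zeta=(1+i)\eps$. There $\Re\sigma>0$, $\arg\sigma\geq\pi/4$, $|\sigma|^2\geq8\eps^2$ and $\Im\sigma=2\eps(1+\eps)$. The function $p(u)=-\Im[r^2/(\sigma+ur)]$ satisfies
\begin{equation*}
\int_0^\infty p\,du=r\arg\sigma\,,\qquad
0\leq p\leq\frac{r^2\Im\sigma}{|\sigma|^2+u^2r^2}\,.
\end{equation*}
Removing the range $u>1/2$ lowers the integral by at most $2\Im\sigma$. Since
\begin{equation*}
0\leq(1-2u)^{-1/2}-1\leq u+4u^2(1-2u)^{-1/2}\,,
\end{equation*}
inserting the weight $(1-2u)^{-1/2}$ raises it by at most $D=\Im\sigma\,[4+\frac12\ln(1+|\sigma|^{-2})]$. Using $\iint dG\,dG'\,r=J^2=-qN^2$, we find
\begin{equation}
\Im\varphi\geq N^2\left(\pi q/4-D\right).
\end{equation}
Note that $q\leq1$, and choose $\eps=q/[40\ln(e/q)]$. Then $\Im\sigma\leq2.05\,\eps$, and the bracket in $D$ is at most $6.7\ln(e/q)$. Hence $D\leq0.35\,q$, and $\Im\Phi\geq0.43\,qN^2$ for some $\bn$. Equation~\eqref{eq:Gamma} gives the claim.
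\end{proof}

\section{Growth rate and the depth of the crossing}
\label{sec:depth}

We now turn to smooth distributions, and define the depth of a crossing as
\begin{equation}
\delta=\min\left\{\max_\bv G_\bv\,,\ \max_\bv(-G_\bv)\right\}.
\end{equation}
The norm $\|G\|_{C^2}$ is the largest modulus attained by $G_\bv$ or its first two angular derivatives.

\begin{theorem}
\label{th:depth}
For every $A$ there are constants $c,C>0$ such that all crossed distributions with $\|G\|_{C^2}\leq AI$ obey
\begin{equation}
\frac{c\,\delta}{\ln(e+I/\delta)}\leq\gamma\leq C\,\delta\,.
\label{eq:twosided}
\end{equation}
Both scalings are attained as $\delta/I\to0$, by families with bounded $A$.
\end{theorem}

\begin{proof}
Choose the overall sign so that $\min G_\bv=-\delta$. Then $\max G_\bv\geq I$, and $G_\bv\geq I/2$ on a cap whose radius depends only on $A$. Consequently, the smallest eigenvalue $\tau$ of the matrix $\int dG_+\,vv^T$ is at least $c(A)I>0$.

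\emph{Upper bound.} Consider a growing mode with $|a|=1$, and put $\rho=|k_0|+|\bk|$. For $\bk\neq0$,
\begin{equation}
\int\frac{d\bv}{4\pi}\frac1{|k\cdot v|^2}
=\frac{\Theta}{2|\bk|\Im k_0}\leq\frac{\pi}{\rho\Im k_0}\,,
\label{eq:W}
\end{equation}
where $\Theta$ is the angle subtended at $k_0$ by the interval $[-|\bk|,|\bk|]$. We used $\Theta\leq\pi$ for $|k_0|\leq|\bk|$, and $\Theta\leq2\arctan(|\bk|/|k_0|)$ otherwise. The final bound also holds at $\bk=0$.

By Eq.\,\eqref{eq:balance}, the integrals $\int dG_\pm|a\cdot v|^2/|k\cdot v|^2$ have a common value $B$. It satisfies
\begin{equation}
B\leq\frac{2\pi\delta}{\rho\Im k_0}\,,\qquad
B\geq\frac{\tau}{\rho^2}\,,\qquad B\geq\frac1{4I}\,.
\end{equation}
The first inequality follows from $G_-\leq\delta$, $|a\cdot v|^2\leq2$ and Eq.\,\eqref{eq:W}. The second follows from $|k\cdot v|\leq\rho$. The third is the Cauchy--Schwarz inequality applied to $\eta a=-\int dG\,v\,(a\cdot v)/(k\cdot v)$. Combining them gives
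\begin{equation}
\Im k_0\leq4\pi\delta\sqrt{I/\tau}\,,\qquad
\rho\Im k_0\leq8\pi I\delta\,.
\label{eq:upper}
\end{equation}

\emph{Lower bound.} Set $I=1$, and first let $\delta\leq\delta_0$, with $\delta_0(A)$ small. Take $\bn$ at a minimum of $G_\bv$. Taylor's theorem gives $G_\bv\leq-\delta+bs$, with $b=b(A)\geq1$. Choose $\zeta=i\eps$, where $\delta^2\leq\eps\leq\delta/2b$.

On the support of $G_+$ we have $s\geq\delta/b\geq\eps$, so $\Re[1/(s+i\eps)]\geq1/4$. The contribution of $G_+$ to $X$ thus has real part at least $\tau/4$, as a quadratic form, and norm at most $2b$. The contribution of $G_-$ has norm at most $\delta\,{\rm arsinh}(2/\eps)$, which is small. Hence
\begin{equation}
\Re X\geq\tau/8\,,\qquad\|X\|\leq3b\,.
\end{equation}
Since $X$ is symmetric, every eigenvector with $|a|=1$ obeys $\Re\lambda\,(a^\dagger\eta a)=a^\dagger(\Re X)a\geq\tau/8$. No eigenvalue has zero real part, and their sum vanishes, so one of them has $\Re\lambda>0$. For this eigenvalue,
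\begin{equation}
\Re\lambda\geq\tau/8\,,\qquad a^\dagger\eta a\geq\tau/24b\,.
\end{equation}
Its polarisation couples to every direction, because
\begin{equation*}
|a\cdot v|\geq|a_0|-|{\bf a}|\geq a^\dagger\eta a/\sqrt2\,.
\end{equation*}
Thus $c_1\leq|a\cdot v|^2\leq2$, with $c_1=c_1(A)>0$. Using $G_-\geq\delta/2$ for $s\leq\eps$, we obtain
\begin{align}
\Im\lambda\,(a^\dagger\eta a)&=-\int dG\,\frac{\eps\,|a\cdot v|^2}{s^2+\eps^2}\nonumber\\
&\geq\frac{\pi c_1}{16}\,\delta-2\eps\int\frac{dG_+}{s^2}\,.
\label{eq:gainloss}
\end{align}
The last integral is at most $(b/2)\ln(2b/\delta)$. Hence $\Im\lambda\geq0$ for $\eps=c_2\delta/\ln(1/\delta)$, if $c_2(A)$ is small enough. Lemma~\ref{lem:causal} then gives $\gamma\geq\eps\Re\lambda\geq\eps\tau/8$, as required.

For $\delta\geq\delta_0$, the admissible distributions have compact closure in the uniform norm, and every element of this closure is crossed. The lower semicontinuous function $\Gamma$ has a positive minimum there, by Theorem~\ref{th:lower}. Since $\delta\leq A$, the lower bound follows in this range too.

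\emph{Optimality.} For the family
\begin{equation}
G_\bv=[\max(-v_z,0)]^3-\delta\,,
\label{eq:flat}
\end{equation}
with $\bn$ along $+z$, the last integral in Eq.\,\eqref{eq:gainloss} stays bounded. We may then take $\eps$ proportional to $\delta$, and $\gamma$ is of order $\delta$. The other scaling follows from Theorem~\ref{th:onset} below.
\end{proof}

Equation~\eqref{eq:gainloss} shows where the logarithm comes from. The reversed part of the distribution drives the wave in proportion to $\delta$. A growing wave has a broadened resonance, whose tail samples the surrounding neutrinos of the dominant sign. Around a quadratic minimum, each decade in angle contributes equally to this damping.

\section{Onset of fast flavour conversions}
\label{sec:onset}

A SN evolves slowly on the time scale of fast conversions, so the instabilities of most interest are those which have only just appeared~\cite{FR2}. Generically, a crossing is born when an isolated quadratic minimum of $G_\bv$ passes through zero. We therefore consider
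\begin{equation}
G_\bv=H_\bv-\delta\,,\qquad H_\bv\geq c_0(1-\bmm\cdot\bv)\,,
\label{eq:family}
\end{equation}
where $H\in C^4$ is fixed, $H_\bmm=0$ and $c_0>0$. No symmetry about $\bmm$ is assumed.

\subsection{The onset law}

Three numbers characterise $H$. The first is the curvature $\beta=\frac12\nabla^2H|_\bmm>0$, where $\nabla^2$ is the Laplacian on the sphere. The second comes from the positive definite matrix
\begin{equation}
X_0=\int\frac{d\bv}{4\pi}\,\frac{H_\bv\,vv^T}{1-\bmm\cdot\bv}\,.
\end{equation}
As $\eta X_0$ is similar to $X_0^{1/2}\eta X_0^{1/2}$, it has one positive eigenvalue $\lambda_*$ and three negative ones. Their sum is zero, so each negative eigenvalue is strictly smaller than $\lambda_*$ in modulus. Let $a_*$ be a real eigenvector for $\lambda_*$, with $a_*^T\eta a_*=1$. It is timelike, so $\alpha_*=(a_*\cdot m)^2>0$, where $m=(1,\bmm)$.

For the third, let $\langle\cdot\rangle_s$ denote the average over the circle $1-\bmm\cdot\bv=s$, and define the Hermitian form
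\begin{equation}
R(a)=\int_0^2\frac{ds}{s^2}
\left[\big\langle H_\bv|a\cdot v|^2\big\rangle_s-\beta s\,|a\cdot m|^2\right].
\end{equation}
The value $R(a_*)$ fixes the constant in the large logarithm
\begin{equation}
\Lambda=\ln\frac{2\beta}{\delta}+\frac{R(a_*)}{\beta\alpha_*}\,.
\end{equation}
In error terms we measure $\delta$ in units of $\beta$, and write $L=\ln(\beta/\delta)$. The constants $c,C>0$ below depend only on $H$, and may change from line to line.

\begin{theorem}
\label{th:onset}
For the distributions in Eq.\,\eqref{eq:family}, as $\delta\to0$,
\begin{equation}
\gamma=\frac{\lambda_*\delta}{\beta}\,\frac{\sin^2\theta_*}{\theta_*}
\left[1+O(\delta^{1/2}L)\right],
\label{eq:onset}
\end{equation}
where $\theta_*$ is the unique solution in $(\pi/2,\pi)$ of
\begin{equation}
\frac{\theta^2}{\sin^2\theta}+\theta\cot\theta+\ln\frac{\sin\theta}{\theta}=\Lambda\,.
\label{eq:theta}
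\end{equation}
In particular,
\begin{equation}
\gamma=\frac{\pi\lambda_*}{\beta}\,\frac{\delta}{\ln(\beta/\delta)}\,[1+o(1)]\,.
\label{eq:leading}
\end{equation}
\end{theorem}

The left-hand side of Eq.\,\eqref{eq:theta} has the positive derivative $(\theta^2/\sin^2\theta-1)(1/\theta-2\cot\theta)$, and behaves as $\pi^2/\sin^2\theta$ near $\pi$. Thus $\theta_*$ is well defined for small $\delta$, and
\begin{equation}
y_*\equiv\frac{\sin^2\theta_*}{\theta_*}=\frac{\pi}{L}\,[1+o(1)]\,.
\label{eq:ystar}
\end{equation}
This reduces Eq.\,\eqref{eq:leading} to Eq.\,\eqref{eq:onset}, which we prove in the next three subsections.

\subsection{Location of the unstable modes}

It is enough to consider modes with growth rate at least $\gamma/2$, which is at least $c\delta/L$ by Eq.\,\eqref{eq:twosided}. For small $\delta$ the matrix $\int dG\,vv^T$ is positive definite, so Eq.\,\eqref{eq:balance} excludes $\bk=0$. We may therefore use Eq.\,\eqref{eq:map} with real $\lambda$. Reversing the signs of $(\lambda,1+\zeta,\bn)$ and conjugating if necessary, we arrange that $\bn\cdot\bmm\geq0$ and $\eps>0$. The growth rate is then $|\lambda|\eps$. We claim that
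\begin{equation}
\eps\geq\delta^2\,,\qquad|\bn-\bmm|\leq C\delta^{1/2}\,,\qquad|\zeta|\leq C\delta\,.
\label{eq:domain}
\end{equation}
The second inequality in Eq.\,\eqref{eq:upper} gives $(\lambda\eps)^2\leq C\delta\eps$. Hence $\eps\geq c\delta/L^2$, which proves the first claim.

From now on, $\langle\cdot\rangle_s$ is the average over the circle $1-\bn\cdot\bv=s$, with azimuth $\phi$. The function $P(s)=\langle|a\cdot v|^2\rangle_s$ is a non-zero polynomial of degree at most two, non-negative on $[0,2]$. On each circle, $a\cdot v=p_{-1}e^{-i\phi}+p_0+p_1e^{i\phi}$, and therefore
\begin{equation*}
\left|\langle\cos\phi\,|a\cdot v|^2\rangle_s\right|
\leq|p_0|\,(|p_{-1}|+|p_1|)\leq P(s)/\sqrt2\,.
\end{equation*}
Put $d=1-\bn\cdot\bmm\in[0,1]$. With a suitable origin for $\phi$, we have $1-\bmm\cdot\bv=u_0-u_1\cos\phi$, where $|u_1|\leq u_0$ and $u_0=s+d-sd\geq(s+d)/3$. Equation~\eqref{eq:family} now gives
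\begin{equation}
\langle G_\bv|a\cdot v|^2\rangle_s\geq[c\,(s+d)-\delta]\,P(s)\,.
\end{equation}

Consider the probability distribution on $[0,2]$ proportional to $P(s)/|\zeta+s|^2$. By Eq.\,\eqref{eq:balance}, the mean of $s+d$ is at most $\delta/c$. This proves the second claim. It also shows that at least half of the probability lies in $[0,\ell]$, where $\ell=2\delta/c$.

Fix a large number $M$, take $\delta$ so small that $M\ell\leq2$, and suppose that $|\zeta|\geq2M\ell$. Then $|\zeta+s|^2$ varies by at most a factor of 9 on $[0,M\ell]$. On any interval, the maximum of a non-negative quadratic polynomial is at most a universal constant $C_0$ times its mean. The probability of $[0,\ell]$ is thus at most $9C_0/M$, a contradiction for $M>18C_0$. This proves the third claim.

\subsection{Expansion near the light cone}

We next expand $X$ in the region~\eqref{eq:domain}, where we may take $C$ as large as we wish. Logarithmic expansions of this type appear in Refs.~\cite{Morinaga,FRunify}. Here we also need the terms linear in $\zeta$, and uniform error bounds.

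For a real function $f\in C^4$ on the sphere, Taylor's theorem gives
\begin{equation}
\langle f\rangle_s=f_0+f_1s+s^2h(s)\,,
\end{equation}
with $f_0=f(\bn)$ and $f_1=\frac12\nabla^2f(\bn)$. The remainder obeys $|h|\leq C\|f\|_{C^3}s^{-1/2}$. It also obeys $|h|\leq C\|f\|_{C^4}$, since odd orders average to zero. Use $s^2/(\zeta+s)=s-\zeta+\zeta^2/(\zeta+s)$, and note that $\int_0^2ds/|\zeta+s|=O(L)$. If $f_0=O(\delta)$, this yields
\begin{align}
2\!\int\!\frac{d\bv}{4\pi}\frac{f}{\zeta+s}
={}&2f_1+\int_0^2\!s\,h\,ds+(f_0-f_1\zeta)\ln\frac2\zeta\nonumber\\
&-\zeta\int_0^2\!h\,ds+O(\delta^2L)\,.
\label{eq:expansion}
\end{align}

We apply this with $f$ equal to $G_\bv$ times a quadratic polynomial in $\bv$. Here $G_\bn=-g\delta$, with $-C\leq g\leq1$. The coefficients $f_1$, $\int sh\,ds$ and $\int h\,ds$ are bounded linear functionals in the $C^3$ norm. Replacing $(G,\bn)$ by $(H,\bmm)$ changes them by $O(\delta^{1/2})$, since a rotation through an angle of this size changes a $C^4$ function by $O(\delta^{1/2})$ in that norm.

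Taking $f=G_\bv v^\mu v^\nu$, we find
\begin{equation}
X=X_1+O(\delta L)\,,\qquad X_1=X_0+O(\delta^{1/2})\,,
\label{eq:Xclose}
\end{equation}
where $X_1$ is real and symmetric. Next, introduce the scaled variables
\begin{equation}
w=\beta\zeta/\delta\,,\qquad y=\Im w\,,\qquad\theta=\arg w\in(0,\pi)\,.
\end{equation}
Taking $f=G_\bv|a\cdot v|^2$, with $a$ bounded and $\alpha=|a\cdot m|^2$, we find
\begin{align}
-\frac2\delta\,a^\dagger(\Im X)a={}&\alpha\Im\left[(g+w)\ln\frac{2\beta}{\delta w}\right]\nonumber\\
&+\frac{y\,R(a)}{\beta}+O(\delta^{1/2}L)\,.
\label{eq:ImX}
\end{align}

\subsection{The fastest mode}

We begin with a bound valid on all branches. For real $\lambda$, the left-hand side of Eq.\,\eqref{eq:ImX} vanishes on the eigenvector, which we normalise to $|a|=1$. Since $|w|\leq C$, $g\leq1$ and $\theta\Re w=y\,\theta\cot\theta\leq y$, we have
\begin{equation}
\Im\left[(g+w)\ln\frac{2\beta}{\delta w}\right]\geq y(L-C)-\theta\,.
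\label{eq:crude}
\end{equation}
The form $R(a)$ is strictly positive when $\alpha=0$. By compactness of the unit sphere, $R(a)/\beta\geq c-C\alpha$ for all $|a|=1$. Equation~\eqref{eq:ImX} then implies
\begin{equation*}
\alpha\,[y(L-C)-\pi]+cy\leq O(\delta^{1/2}L)\,.
\end{equation*}
For small $\delta$, this forces $y\leq\pi/(L-C)$. The growth rate of the mode is therefore at most
\begin{equation}
|\lambda|\eps\leq\frac{\pi|\lambda|\delta}{\beta L}\,[1+o(1)]\,.
\label{eq:allbranches}
\end{equation}
By Eq.\,\eqref{eq:Xclose}, $\lambda$ is within $o(1)$ of an eigenvalue of $\eta X_0$.

Now consider the simple eigenvalue $\lambda(\zeta,\bn)$ near $\lambda_*$, without requiring it to be real. The corresponding eigenvalue and eigenvector of $\eta X_1$ are real, and differ from $\lambda_*$ and $a_*$ by $O(\delta^{1/2})$. First-order perturbation theory in $X-X_1$ has an error $O(\delta^2L^2)$. With Eq.\,\eqref{eq:ImX}, it gives $\Re\lambda=\lambda_*+O(\delta^{1/2})$ and
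\begin{equation}
\Im\lambda=-\frac{\alpha_*\delta}{2}
\left[\Psi+(1-g)\,\theta+O(\delta^{1/2}L)\right],
\label{eq:Imlambda}
\end{equation}
where $\Psi=\Im[(1+w)(\Lambda-\ln w)]$. In terms of $y$ and $\theta$,
\begin{equation}
\frac\Psi y=\Lambda-\ln\frac{y}{\sin\theta}-\theta\cot\theta-\frac\theta y\,.
\end{equation}
For $\theta\geq\pi/2$ and $y\leq1$, its derivatives are
\begin{equation*}
\partial_\theta\frac\Psi y=\frac{\theta}{\sin^2\theta}-\frac1y\,,\qquad
\partial_y\frac\Psi y=\frac{\theta-y}{y^2}\geq\frac1{2y^2}\,.
\end{equation*}
The first increases with $\theta$. At $y=y_*$, the minimum of $\Psi$ over $[\pi/2,\pi)$ thus lies at $\theta_*$, where $\Psi$ vanishes by Eq.\,\eqref{eq:theta}. Integrating in $y$ gives
\begin{align}
\Psi&\geq\tfrac12(y/y_*-1)&&\text{for }y_*\leq y\leq1,\ \theta\geq\tfrac\pi2\,,
\label{eq:above}\\
\Psi&\leq\tfrac12(y/y_*-1)&&\text{for }y\leq y_*,\ \theta=\theta_*\,.
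\label{eq:below}
\end{align}

If $\lambda$ is real, Eq.\,\eqref{eq:Imlambda} and $g\leq1$ require $\Psi\leq O(\delta^{1/2}L)$. For $\theta<\pi/2$, the estimate~\eqref{eq:crude}, which also holds for $\Psi$, gives $y\leq[\pi/2+o(1)]/L<y_*$. For $\theta\geq\pi/2$, Eq.\,\eqref{eq:above} gives $y\leq y_*[1+O(\delta^{1/2}L)]$. Since the growth rate is $\lambda\delta y/\beta$, Eq.\,\eqref{eq:onset} is an upper bound on this branch.

For the converse, choose $\bn=\bmm$, so that $g=1$. Take $\theta=\theta_*$ and $y=y_*(1-M\delta^{1/2}L)$, with $M$ a large constant. This point lies in the region~\eqref{eq:domain}, as $|w|\leq1$. By Eqs.\,\eqref{eq:Imlambda} and \eqref{eq:below}, $\Im\lambda>0$, while $\Im\lambda=O(\delta L)$ by Eq.\,\eqref{eq:Xclose}. Lemma~\ref{lem:causal} yields
\begin{equation}
\gamma\geq\eps\Re\lambda+\xi\Im\lambda
=\frac{\lambda_*\delta}{\beta}\,y_*\left[1-O(\delta^{1/2}L)\right].
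\end{equation}
The negative eigenvalues of $\eta X_0$ are strictly smaller than $\lambda_*$ in modulus. By Eqs.\,\eqref{eq:ystar} and \eqref{eq:allbranches}, their branches stay below this lower bound for small $\delta$. This completes the proof of Theorem~\ref{th:onset}.\hfill$\square$

\subsection{A comment on exact \emph{vs.}\ estimated growth rates}

As an example, take the dipole $G_\bv=\beta(1-v_z)-\delta$. Then $X_0=\beta\,{\rm diag}(1,\frac13,\frac13,\frac13)$, $\lambda_*=\beta$ and $R(a_*)=0$. The onset law becomes $\gamma\simeq\delta\sin^2\theta_*/\theta_*$, with $\Lambda=\ln(2\beta/\delta)$. By contrast, Eq.\,\eqref{eq:empirical} gives $\delta/2$ for small $\delta$.

The discrepancy is general. Every family~\eqref{eq:family} has $I_-$ of order $\delta^2$, so Eq.\,\eqref{eq:empirical} overestimates $\gamma$ by a factor of order $\ln(1/\delta)$. For the wide and shallow crossing of Eq.\,\eqref{eq:flat}, $I_-$ is of order $\delta$, and the factor grows as $\delta^{-1/2}$. An estimate proportional to $I_-$ has the right scaling in the second case, but is far too small in the first. None of this conflicts with the two-beam origin of Eq.\,\eqref{eq:empirical}, because the constant in Eq.\,\eqref{eq:upper} diverges when $G_+$ narrows to a beam.

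The resonance formula of Ref.~\cite{FR2} is an expansion for $\eps\ll|\xi|$. At the point $(y_*,\theta_*)$ which determines $\gamma$, the ratio $\eps/|\xi|=|\tan\theta_*|$ decreases only as $\Lambda^{-1/2}$. Equations~\eqref{eq:onset} and \eqref{eq:theta} include all orders in this ratio. For the same reason, they should be preferred to the slowly converging limit~\eqref{eq:leading}.

\section{Conclusion}
\label{sec:conc}

We have turned the crossing criterion for fast flavour instabilities into a statement about their rate. Every crossed distribution, however singular, grows at least at the positive rate $\Gamma$ of Eq.\,\eqref{eq:Gamma}. For smooth distributions, the rate is set by the depth of the crossing, up to a logarithm which cannot be removed. At a generic onset it follows a universal law, which depends on the angular distribution only through $\delta$, $\beta$, $\lambda_*$ and the constant in $\Lambda$. These require a few angular integrals and one $4\times4$ eigenvalue problem, and no search over wave vectors.

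Our results hold for the linear, homogeneous, mean-field problem in the fast limit. The constant $c$ in Theorem~\ref{th:depth} rests partly on compactness and is not explicit, and we do not claim that Eq.\,\eqref{eq:moments} is optimal. In a real SN, masses, collisions and gradients compete with a sufficiently shallow crossing. The rates derived here provide the fast-limit value against which these effects should be compared, and they show that the customary estimate is too large precisely when a crossing first develops.

\end{document}
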